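\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\ML}{\mathscr{M\!L}}
\newcommand{\PML}{\mathbb{P}\!\mathscr{M\!L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\boldpoint}[1]{\medskip\par\noindent\textbf{#1}}
\newcommand{\sboldpoint}[1]{\smallskip\par\noindent\textbf{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[An Additive Antipodal Limit Theorem]{Pruning, Deflation, and an Additive Form of the Antipodal Limit Theorem}
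\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pruning a Riemann surface $X$ along a measured lamination $\lambda$ produces a hyperbolic surface. Dumas proved that for fixed $X$ and large $\lambda$, this surface is projectively close to the antipodal lamination $i_X(\lambda)$.

We show that no projectivization is needed. The length of a closed curve on the pruned surface differs from its intersection number with $i_X(\lambda)$ by an amount that stays bounded as $\lambda\to\infty$. This follows from a single inequality, valid for all $X$, $\lambda$ and all curves, whose constant depends only on the genus.

We also find the next term along rays whose quadratic differential has simple zeros: each normalized trace converges to a positive integer. Along an arbitrary ray, the error tends to zero for all curves if and only if the antipodal lamination is maximal.
\end{abstract}

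\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$. Grafting a hyperbolic surface $Y\in\T(S)$ along a measured lamination $\lambda\in\ML(S)$ inserts a Euclidean region in place of $\lambda$ and yields a Riemann surface $\gr_\lambda Y$. By a theorem of Scannell and Wolf \cite{SW}, the equation $X=\gr_\lambda Y$ has exactly one solution $Y=\pr_\lambda X$, the \emph{pruning} of $X$ along $\lambda$.

The pair $(X,\lambda)$ also determines a holomorphic quadratic differential $\phi_X(\lambda)$ on $X$ with horizontal foliation $\lambda$ \cite{HM}. Its vertical foliation is the \emph{antipode} $i_X(\lambda)\in\ML(S)$. The antipodal limit theorem of Dumas \cite[Thm.~1.1]{D1} says that $\lambda\mapsto\pr_\lambda X$ extends continuously to the projective boundary of $\ML(S)$, with values in the Thurston compactification, and that the boundary map is $i_X$. In terms of hyperbolic length $\ell$ and extremal length $E$, this means that for fixed $X$ and a fixed curve $\gamma$,
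\begin{equation}
\label{eqn:dumas}
\ell(\gamma,\pr_\lambda X)=i(\gamma,i_X(\lambda))+o\big(E(\lambda,X)^{1/2}\big)\quad\text{as }\lambda\to\infty.
\end{equation}
In this paper we determine the true order of the error, and we allow $X$ and $\gamma$ to vary.

\boldpoint{Statement of results.}
By a \emph{curve} we mean a nontrivial free homotopy class of closed curves, simple or not. Let $L(\gamma,\phi)$ be the length of $\gamma$ in the flat metric $|\phi|$, and let $\sys(\phi)=\min_\gamma L(\gamma,\phi)$.

\begin{thm}[Bounded error]
\label{thm:main}
There is a constant $C$ depending only on $g$ such that for every $X\in\T(S)$, every nonzero $\lambda\in\ML(S)$, and every curve $\gamma$,
$$\big|\ell(\gamma,\pr_\lambda X)-i(\gamma,i_X(\lambda))\big|\leq C\,\frac{L(\gamma,\phi)}{\sys(\phi)},\qquad\text{where }\phi=\phi_X(\lambda).$$
\end{thm}

The right hand side is unchanged when $\lambda$ is rescaled. There is no hypothesis on the zeros of $\phi$ or on the position of $X$ in moduli space. Over the thick part of moduli space the estimate takes a simpler form.

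\begin{cor}[Thick surfaces]
\label{cor:thick}
If $X$ has no closed hyperbolic geodesic shorter than $\epsilon$, then for all $\lambda\in\ML(S)$ and all curves $\gamma$,
$$\big|\ell(\gamma,\pr_\lambda X)-i(\gamma,i_X(\lambda))\big|\leq C(g,\epsilon)\,\ell(\gamma,X).$$
\end{cor}

Thus the error in \eqref{eqn:dumas} is $O(1)$. In Thurston's grafting coordinates, the space $P(X)$ of complex projective structures on $X$ is the graph of $\lambda\mapsto\pr_\lambda X$. Dumas showed that $P(X)$ has the same boundary as the graph of $i_X:\ML(S)\to\ML(S)$. Corollary \ref{cor:thick} places the two graphs a bounded distance apart, when length functions are compared in the norm $\sup_\gamma|f(\gamma)|/\ell(\gamma,X)$.

Along most rays the error has a limit, and the possible limits form a discrete set.

\begin{thm}[Constant term]
\label{thm:trace}
Suppose that $\phi_X(\lambda)$ has simple zeros, and let $\mu=i_X(\lambda)$. For each curve $\gamma$ there is a positive integer $N(\gamma)$ such that, as $t\to\infty$,
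$$2\cosh\big(\tfrac12\ell(\gamma,\pr_{t\lambda}X)\big)=\big(N(\gamma)+O(t^{-1/3})\big)\,e^{t\,i(\gamma,\mu)/2}.$$
If $\gamma$ has a flat geodesic representative made of non-vertical saddle connections, then $N(\gamma)=1$.
\end{thm}

Call a measured lamination \emph{maximal} if all of its complementary regions are ideal triangles.

\begin{cor}[Vanishing error]
\label{cor:vanish}
Let $X\in\T(S)$ and $\lambda\neq0$. Then
$$\ell(\gamma,\pr_{t\lambda}X)-t\,i(\gamma,i_X(\lambda))\longrightarrow0\quad\text{for every curve }\gamma$$
as $t\to\infty$ if and only if $i_X(\lambda)$ is maximal.
\end{cor}

The condition holds for almost every quadratic differential on $X$, but for no $X$ does it hold for all of them. The order $O(1)$ in Corollary \ref{cor:thick} is therefore optimal for every $X$. We do not claim that the exponent in Theorem \ref{thm:trace} is optimal, and we leave open whether the error converges along rays with multiple zeros.

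\boldpoint{Earlier work.}
Using Tanigawa's energy inequality \cite{Ta}, Dumas proved that $\ell(\lambda,\pr_\lambda X)=E(\lambda,X)+O(1)$, which is an additive estimate for the length of $\lambda$ itself. He also compared $\phi_X(\lambda)$ in $L^1$ with the Hopf differential of the collapsing map \cite{D1} and with the Schwarzian derivative \cite{D2}. Later work describes large projective structures in terms of the Schwarzian: see \cite{D3} for holonomy limits, \cite{OSWW} for the leading term of the shear-bend cocycle along rays with simple zeros, and \cite{Baba} for a comparison with Thurston's coordinates away from the zeros.

The closest geometric result is due to Monti \cite[Thm.~B]{Monti}. Building on the orthogeodesic foliation of Calderon and Farre \cite{CF}, he bounds the Gromov--Hausdorff distance from a grafted surface to a flat surface, its \emph{deflation}, when the latter is thick. A similar collapsed surface appears in the work of Gupta \cite{Gup}. The deflation is built from $(Y,\lambda)$, and its conformal structure is in general not $X$. Our main task is to compare its vertical foliation with $i_X(\lambda)$ up to bounded error.

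\boldpoint{Deflating gradually.}
We join $X$ to its deflation by a path of Riemann surfaces $X_s$, on which the hyperbolic part is compressed by the factor $s\in(0,1]$. The velocity of the path is a Beltrami differential of size $1/(2s)$. We show that its support has area $O(s)$ in the flat metric of $\phi_{X_s}(\lambda)$. We then deduce that the antipode of $\lambda$ moves with speed $O(s^{-1/2})$, which is integrable.

\boldpoint{Colliding zeros.}
The last deduction must be uniform as zeros of the differential collide. An $L^2$ bound on a closed form does not bound its integral across an annulus of large modulus, as $dz/z$ shows. Here, however, the horizontal foliation is fixed, so the form that records the variation has real periods. This excludes exactly the part of the $dz/z$ term that would affect the vertical foliation.

\boldpoint{Outline of the paper.}
\sboldpoint{Section \ref{sec:flat}} collects background on flat metrics.
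\sboldpoint{Sections \ref{sec:deflation}--\ref{sec:area}} compare the pruned surface with the deflation, and construct the path $X_s$.
\sboldpoint{Sections \ref{sec:periods}--\ref{sec:variation}} contain the main analytic estimate and its application to this path.
\sboldpoint{Section \ref{sec:mainproof}} proves Theorem \ref{thm:main} and Corollary \ref{cor:thick}.
\sboldpoint{Section \ref{sec:constant}} proves Theorem \ref{thm:trace} and Corollary \ref{cor:vanish}.

\section{Flat metrics and the antipodal map}
\label{sec:flat}

In this section we fix notation and recall standard facts about quadratic differentials. Until \S\ref{sec:constant}, the letter $C$ denotes positive constants that depend only on $g$. We write $A=2\pi|\chi(S)|$, and we identify measured laminations with measured foliations. Let $\Q(S)\to\T(S)$ be the bundle of holomorphic quadratic differentials.

\begin{thm}[Hubbard--Masur \cite{HM}, Kerckhoff \cite{Ker}, Gardiner--Masur \cite{GM}]
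\label{thm:background}
\mbox{}
\begin{enumerate}
\item The map $(X,\lambda)\mapsto\phi_X(\lambda)$ is a homeomorphism $\T(S)\times\ML(S)\to\Q(S)$, and $E(\lambda,X)=\|\phi_X(\lambda)\|_1=i(\lambda,i_X(\lambda))$.
\item The Teichm\"uller distance from $X$ to $X'$ is the supremum of $\frac12\log\big(E(\gamma,X)/E(\gamma,X')\big)$ over simple curves $\gamma$.
\item For nonzero $\lambda,\mu$ we have $i(\lambda,\mu)^2\leq E(\lambda,X)E(\mu,X)$, with equality only if $\mu$ is a multiple of $i_X(\lambda)$.
\item A nonzero element of $\Q(S)$ is determined by its horizontal and vertical foliations.
\end{enumerate}
\end{thm}

The lamination $\lambda$ is maximal exactly when $\phi_X(\lambda)$ has simple zeros and no horizontal saddle connection. Maximal laminations are dense in $\ML(S)$, as are weighted simple curves. The surface $\pr_\lambda X$ depends continuously on $\lambda$ (see \cite[Cor.~1.3]{DW}).

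For $\phi\neq0$, the universal cover of the flat metric $|\phi|$ is CAT(0). Each curve $\gamma$ has a geodesic representative that is a chain of saddle connections $\sigma_j$ (see \cite{Str}). Let $z_j=\int_{\sigma_j}\sqrt\phi$ be their periods, and let $W(\gamma,\phi)$ be the intersection number of $\gamma$ with the vertical foliation. Then
\begin{equation}
\label{eqn:chain}
L(\gamma,\phi)=\sum|z_j|,\qquad W(\gamma,\phi)=\sum|\re z_j|.
\end{equation}
For any other chain representing $\gamma$, the sums are upper bounds. The functions $L(\gamma,\cdot)$, $W(\gamma,\cdot)$ and $\sys$ are continuous.

Balls $B(p,R)$ are open and are taken in the universal cover. If $R\leq\sys(\phi)/2$, the ball embeds in the surface, so it contains at most $4g-4$ zeros counted with multiplicity. By Gauss--Bonnet, the circle of radius $r<R$ about $p$ then has length at most $(4g-2)\pi r$. Let $U\subset B(p,R)$ have area at most $K^2$. Splitting $U$ at distance $K$ from $p$, we find
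\begin{equation}
\label{eqn:potential}
\int_U\frac{|\phi|}{d(p,\cdot)}\leq CK.
\end{equation}

A \emph{short segment} is a straight segment of length at most $\sys(\phi)/20$ with no zero in its interior. A geodesic arc of this length meets at most $4g-4$ zeros. Consequently:

\begin{lem}
\label{lem:count}
A flat geodesic representing $\gamma$ is a concatenation of at most $C\,L(\gamma,\phi)/\sys(\phi)$ short segments.
\end{lem}

\section{Grafting and deflation}
\label{sec:deflation}

We now recall the deflation of a grafted surface \cite{CF}, \cite{Monti}, and compare its vertical foliation with hyperbolic length. We need only the case in which $\lambda=w\alpha$ is a simple curve $\alpha$ with weight $w>0$.

Let $X=\gr_\lambda Y$. Then $X=G\cup H$, where $G$ is a Euclidean cylinder of height $w$ and area $\ell=\ell(\lambda,Y)$, and $H$ is $Y$ cut open along $\alpha$, which has area $A$. The two metrics form the \emph{Thurston metric} on $X$, whose universal cover is CAT(0). The \emph{collapsing map} $\kappa:X\to Y$ projects $G$ onto $\alpha$ and is $1$-Lipschitz.

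The \emph{spine} $\Sigma\subset H$ is the set of points with more than one shortest path to $\partial H$. It is a finite graph with geodesic edges and vertices of valence at least three \cite{BE}. For $x\in\partial H$, the \emph{rib} at $x$ is the perpendicular segment from $x$ to $\Sigma$. Its length $h(x)$ is continuous in $x$. Using arclength $x$ on $\partial H$ and arclength $y\in[0,h(x)]$ on the ribs, the metric of $H$ is $\cosh^2y\,dx^2+dy^2$. In particular
\begin{equation}
\label{eqn:areaH}
\int_{\partial H}\tanh h\,dx\leq\int_{\partial H}\sinh h\,dx=A.
\end{equation}
Each edge of $\Sigma$ lies on a geodesic ultraparallel to the boundary lines on its two sides. Over an edge we therefore have
\begin{equation}
\label{eqn:cosh}
\tanh h(x)=c_0\cosh(x-x_0)
\end{equation}
for constants $c_0,x_0$. It follows that $\log\tanh h$ is $1$-Lipschitz on $\partial H$.

Reflection in an edge of $\Sigma$ matches two arcs of $\partial H=\partial G$ isometrically. Gluing $G$ to itself by these isometries gives a Riemann surface $X_0$ with a holomorphic quadratic differential $\phi_0$. This is the \emph{deflation}. Its horizontal foliation is $\lambda$, its critical graph is a copy of $\Sigma$, and a vertex of valence $k$ is a zero of order $k-2$. Collapsing the ribs defines a $1$-Lipschitz homotopy equivalence $\D:X\to X_0$, which marks $X_0$.

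A chain of saddle connections of $\phi_0$ lifts to a closed path in $X$ as follows. Each horizontal saddle connection is lifted to one of its two sides in $\partial G$. At each crossing of $\Sigma$, and at each zero, we insert two ribs.

\begin{lem}
\label{lem:ribs}
Suppose that $\sys(\phi_0)\geq R_0:=4+2\sqrt{A/\pi}$.
\begin{enumerate}
\item We have $h\leq\sqrt{A/\pi}$ everywhere.
\item Let $\sigma$ be a non-horizontal short segment of $\phi_0$, and let $x_1,\dots,x_m\in\partial H$ be the points at which the lift of its interior enters $H$. If $R\leq\sys(\phi_0)/4$, then
$$\sum_i\int_{x_i-R}^{x_i+R}\tanh h\,dx\leq A.$$
\end{enumerate}
\end{lem}

\begin{proof}
Since $\D$ is $1$-Lipschitz, the Thurston metric has systole at least $\sys(\phi_0)$. The end of the rib at $x$ is thus the center of a hyperbolic disk of radius $\min(h(x),\sys(\phi_0)/2)$ embedded in $H$. Its area is at most $A$, which gives (1).

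For (2), work in the universal cover. Each boundary line of $\tilde H$ maps isometrically to a horizontal geodesic, which $\sigma$ meets at most once. So the intervals $[x_i-R,x_i+R]$ lie on distinct lines. The image of their union under $\D$ has diameter less than $\sys(\phi_0)$, so this union embeds in $\partial H$. Now apply \eqref{eqn:areaH}.
\end{proof}

The next lemma is a version for lengths on $Y$ of Monti's comparison of distances \cite{Monti}. For related inequalities involving the horocyclic foliation, see \cite{The}.

\begin{lem}
\label{lem:deflation}
If $\sys(\phi_0)\geq R_0$, then for every curve $\gamma$,
$$0\leq\ell(\gamma,Y)-W(\gamma,\phi_0)\leq C\,\frac{L(\gamma,\phi_0)}{\sys(\phi_0)}.$$
\end{lem}

\begin{proof}
Lift the hyperbolic geodesic of $\gamma$ from $Y$ to $X$, crossing $G$ vertically. The image of this path under $\D$ has horizontal variation at most $\ell(\gamma,Y)$. This is the first inequality.

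For the second, lift a geodesic chain for $\gamma$ from $X_0$ to $X$, and apply $\kappa$. The result has length $W(\gamma,\phi_0)$ plus the total length of the inserted ribs. Apply Lemma \ref{lem:ribs} with $R=1$. Since $\log\tanh h$ is $1$-Lipschitz and $h$ is bounded, it gives $\sum h(x_i)\leq C$ for each short segment. Each zero also contributes at most $C$. Lemma \ref{lem:count} completes the proof.
\end{proof}

\section{Area and the deflation path}
\label{sec:area}

In this section we interpolate between $X$ and $X_0$, keeping the notation of \S\ref{sec:deflation}. For $0<s\leq1$, let $\rho_s$ be the metric that is Euclidean on $G$ as before, and equals
$$\cosh^2y\,dx^2+s^2dy^2\quad\text{on }H.$$
It is piecewise smooth and bi-Lipschitz to the Thurston metric $\rho_1$, so it defines a point $X_s\in\T(S)$, with $X_1=X$. Its area form $dA_s$ has total mass $\ell+sA$, and $\D$ is still $1$-Lipschitz for $\rho_s$. Set
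$$\phi_s=\phi_{X_s}(\lambda),\qquad|\phi_s|=m_s^2\,dA_s\quad(m_s\geq0).$$
The cylinder $G$ is conformally embedded in $X_s$. As in \cite{Ta}, this implies
\begin{equation}
\label{eqn:ext}
\int m_s^2\,dA_s=E(\lambda,X_s)\leq\ell.
\end{equation}

For $s=1$ the following estimate is close to the comparisons of metrics in \cite{D1}, \cite{D2}. The factor $s$ is what matters here.

\begin{lem}
\label{lem:area}
We have $\int(m_s-1)^2\,dA_s\leq sA$. In particular, $\int_H|\phi_s|\leq4sA$.
\end{lem}

\begin{proof}
We use the classical length-area argument. Let $T_\lambda$ be the tree dual to $\lambda$, and let $\pi_s:\tilde X_s\to T_\lambda$ be the projection along horizontal leaves of $\phi_s$, for $0\leq s\leq 1$. The maps $\pi_s$ and $\pi_0\circ\tilde\D$ are continuous and equivariant, so they are a finite distance $M$ apart.

Consider a vertical segment of $\phi_0$ of length $T$ that avoids the zeros. It lifts to a path made of ribs and vertical segments of $G$. The map $\pi_0\circ\tilde\D$ sends the endpoints of this path to points at distance $T$. Hence its $|\phi_s|$-length is at least $T-2M$.

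Average this inequality over the initial point and the two vertical directions. The vertical flow on the orientation cover preserves area, so
$$\frac T\ell\left(\int_Gm_s\,dA_s+\int_Hm_s\,s\,dx\,dy\right)\geq T-2M.$$
On $H$ we have $s\,dx\,dy\leq dA_s$. Letting $T\to\infty$ gives $\int m_s\,dA_s\geq\ell$. With \eqref{eqn:ext} we obtain
$$\int(m_s-1)^2\,dA_s\leq\ell-2\ell+(\ell+sA)=sA.$$
The second claim is the triangle inequality in $L^2(H,dA_s)$.
\end{proof}

\begin{lem}
\label{lem:limit}
As $s\to0$, the differentials $\phi_s$ converge to $\phi_0$ in $\Q(S)$.
\end{lem}

\begin{proof}
Let $\eta$ be the vertical foliation of $\phi_0$, so that $i(\lambda,\eta)=\ell$. Testing extremal length with the metric $\rho_s$ gives, for each simple curve $\gamma$,
$$(\ell+sA)\,E(\gamma,X_s)\geq L(\gamma,\phi_0)^2\geq\max\big(i(\gamma,\lambda),i(\gamma,\eta)\big)^2.$$
The pair $\lambda,\eta$ fills and $\PML(S)$ is compact, so the last expression is at least a fixed positive multiple of $E(\gamma,X_0)$. By Theorem \ref{thm:background}(2), the surfaces $X_s$ lie in a compact set.

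Let $X'$ be an accumulation point as $s\to0$. By continuity, $i(\nu,\eta)^2\leq\ell\,E(\nu,X')$ for all $\nu\in\ML(S)$. Taking $\nu=i_{X'}(\eta)$ shows that $E(\eta,X')\leq\ell$. Also $E(\lambda,X')\leq\ell$ by \eqref{eqn:ext}. Thus equality holds in Theorem \ref{thm:background}(3), and both extremal lengths equal $\ell$. It follows that $\eta=i_{X'}(\lambda)$, and so $\phi_{X'}(\lambda)=\phi_0$ by Theorem \ref{thm:background}(4).
\end{proof}

\section{Periods of nearly holomorphic forms}
\label{sec:periods}

We now prove the main analytic estimate, which does not involve grafting. Let $\phi$ be a quadratic differential with simple zeros on a surface $X\in\T(S)$. Let $\hat X\to X$ be the branched double cover on which $\omega=\sqrt\phi$ is defined, and let $H\subset X$ be any measurable set.

Call a complex $L^2$ one-form $\beta$ on $\hat X$ \emph{admissible for $H$} if it is closed, is odd under the covering involution, has real periods, and satisfies
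$$\beta=a\,\omega+b\,\bar\omega\quad\text{with }|b|\leq\mathbf 1_H.$$
The coefficients $a,b$ are functions on $X$. A local primitive $f$ of $\beta$ has bounded $\bar\partial f$, so it is continuous. We use these primitives to integrate $\beta$ along paths. The integral along a straight segment in $X$ is defined up to sign.

\begin{thm}
\label{thm:period}
If $\beta$ is admissible for $H$ and $\int_H|\phi|\leq K^2$, then every short segment $\sigma$ satisfies
$$\left|\re\int_\sigma\beta\right|\leq CK.$$
\end{thm}

\begin{proof}
Since $\im\beta$ is exact, $\int\beta\wedge\bar\beta=0$. Therefore
\begin{equation}
\label{eqn:L2}
\int_X|a|^2|\phi|=\int_X|b|^2|\phi|\leq K^2.
\end{equation}
By continuity we may assume that the endpoints of $\sigma$ are not zeros. All balls below have radius at most $\sys(\phi)/2$.

\sboldpoint{Step 1: Disks.} \emph{If $B(p,2R)$ contains no zero, then a primitive $f$ of $\beta$ has oscillation at most $CK$ on the closure of $B(p,R)$.}

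The ball is a Euclidean disk in a natural coordinate. Let $f_0$ be the Cauchy transform of the restriction of $b$ to this disk. Then $|f_0|\leq CK$ by the planar case of \eqref{eqn:potential}, and $\|\partial f_0\|_2=\|\bar\partial f_0\|_2\leq K$. The function $f-f_0$ is holomorphic, and by \eqref{eqn:L2} its derivative has $L^2$ norm at most $2K$. By the mean value inequality, this derivative is at most $CK/R$ on $B(p,R)$.

\sboldpoint{Step 2: Annuli.} \emph{Let $z_0$ be a zero and $r=d(z_0,\cdot)$. Suppose that all zeros in $B(z_0,2R)$ satisfy $r\leq\delta$, where $\delta\geq0$. Then $|\re\int_\sigma\beta|\leq CK$ for every straight segment $\sigma$ in $\{4\delta\leq r\leq R,\ r>0\}$.}

The annulus $\{\delta<r<2R\}$ is foliated by geodesics issuing from $z_0$. On its universal cover, choose a coordinate $\zeta$ with $d\zeta=\omega$ and a primitive $f$ of $\beta$. Label each of these geodesics by its direction $\theta\in\R$ in the coordinate $\zeta$. Let $r_\theta\in[0,\delta]$ be the value of $r$ at the last zero on it. Then $r_\theta$ is piecewise constant in $\theta$, and
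$$d\zeta=e^{i\theta}\big(dr+i(r-r_\theta)\,d\theta\big).$$
Substituting this in $df=a\,d\zeta+b\,d\bar\zeta$ gives
\begin{equation}
\label{eqn:polar}
\frac{\partial f}{\partial r}+\frac ir\frac{\partial f}{\partial\theta}
=\frac{r_\theta}r\,a\,e^{i\theta}+\Big(2-\frac{r_\theta}r\Big)b\,e^{-i\theta}.
\end{equation}

One circuit of the annulus increases $\theta$ by some $\Theta\in[3\pi,(4g-2)\pi]$, and two circuits close up in $\hat X$. As $\beta$ has real periods, $\im f$ is $2\Theta$-periodic in $\theta$. So the real part of the second term on the left of \eqref{eqn:polar} has integral zero over any $\theta$-interval $I$ of length $2\Theta$.

Let $(r_1,\theta_1)$ and $(r_2,\theta_2)$ be the endpoints of $\sigma$, and take $I=[\theta_1,\theta_1+2\Theta]$. Integrate the real part of \eqref{eqn:polar} in $r$ and $\theta$. For $r\geq4\delta$ the area form is at least $\frac r2\,dr\,d\theta$, so
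\begin{equation}
\label{eqn:average}
\left|\int_I\re\big(f(r_2,\theta)-f(r_1,\theta)\big)\,d\theta\right|
\leq C\int_{4\delta\leq r\leq R}\Big(\frac{\delta|a|}{r^2}+\frac{|b|}r\Big)|\phi|\leq CK.
\end{equation}
Here the term in $b$ is bounded by \eqref{eqn:potential}. The term in $a$ is bounded by Cauchy--Schwarz and \eqref{eqn:L2}, because $\delta^2r^{-4}$ has integral at most $C$ over this region.

The angle between $\sigma$ and the radial direction is monotone along $\sigma$ and lies in $[0,\pi]$. Hence $|\theta_2-\theta_1|\leq\pi$. For $j=1,2$, Step 1 applies to the balls of radius $r_j/2$ centered on $\{r=r_j\}$. Using a bounded number of them, we get $|f(r_j,\theta)-f(r_j,\theta_j)|\leq CK$ for $\theta\in I$. With \eqref{eqn:average}, this proves Step 2.

\sboldpoint{Step 3: Induction.} Let $\sigma$ have initial point $p$ and length $l$. We show that $|\re\int_\sigma\beta|\leq C_nK$ if $B(p,10l)$ contains at most $n$ zeros, where $C_n$ depends only on $n$ and $g$. The theorem is the case $n=4g-4$.

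If $B(p,2l)$ contains no zero, then Step 1 applies. This includes the case $n=0$. Otherwise choose a zero $z_0\in B(p,2l)$, so that
$$\sigma\subset B(z_0,3l)\quad\text{and}\quad B(z_0,6l)\subset B(p,10l).$$
Let $\delta<6l$ be the largest distance from $z_0$ to a zero in $B(z_0,6l)$. By convexity, the part of $\sigma$ within distance $4\delta$ of $z_0$ is a segment $\sigma'$ of length at most $8\delta$, possibly empty. The rest of $\sigma$ consists of at most two segments, to which Step 2 applies with $R=3l$.

If $\sigma'$ is nonempty, then $\delta>0$. Cut $\sigma'$ into at most $800$ pieces of length at most $\delta/100$. The ball of radius $\delta/10$ about the initial point of a piece lies in $B(z_0,6l)$. It cannot contain two points at distance $\delta$, so it contains at most $n-1$ zeros. We may therefore take $C_n=800\,C_{n-1}+C$.
\end{proof}

\section{Variation of the antipode}
\label{sec:variation}

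We return to the path $X_s$ of \S\ref{sec:area}, with hyperbolic part $H$. The zeros of $\phi_s$ may merge as $s$ varies. To avoid this, we keep the path fixed and replace $\lambda$ by a nearby maximal lamination $\nu$. The differentials
$$\psi_s=\phi_{X_s}(\nu)$$
all have simple zeros. Let $(\hat X_s,\omega_s)$ be their double covers. Recall that the periods of $\omega_s$ on odd homology classes are local coordinates on the principal stratum of $\Q(S)$. The two lifts of a saddle connection $\sigma$ form a cycle with period $2\int_\sigma\omega_s$. The next lemma is a form of the classical variational formula for periods.

\begin{lem}
\label{lem:variation}
The path $\psi_s$ is smooth. For each $s$ there is a form $\beta_s$ on $\hat X_s$, admissible for $H$, such that for every cycle $c$,
$$\frac d{ds}\int_c\omega_s=\frac1{2s}\int_c\beta_s.$$
\end{lem}

\begin{proof}
Triangulate $\psi_s$ by saddle connections. None of them is horizontal, and they persist for nearby differentials. The dual train track carries the horizontal foliations of these differentials, with the heights of the edges as weights. Weights on a train track determine, and are determined by, the lamination they carry \cite{PH}. So near $\psi_s$, the differentials with horizontal foliation $\nu$ form the submanifold of real dimension $6g-6$ on which the imaginary parts of the periods are constant.

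A tangent vector to this submanifold that projects to zero in $\T(S)$ is a holomorphic quadratic differential $\dot\psi$ for which the holomorphic form $\dot\psi/(2\omega_s)$ has real periods. Hence $\dot\psi=0$. By the inverse function theorem, $\phi_Z(\nu)$ is a smooth function of $Z\in\T(S)$.

The identity map $X_s\to X_{s'}$ has Beltrami coefficient $\frac{s'-s}{s'+s}u$, where $|u|=\mathbf 1_H$ and $u$ is independent of $s'$. Thus $X_s$ and $\psi_s$ are smooth paths. Let $F_{s'}:\H^2\to\H^2$ be the normalized lift of this map. By \cite{AB}, the derivative $v=\partial_{s'}F_{s'}|_{s'=s}$ exists, is continuous, lies in $W^{1,2}_{\mathrm{loc}}$, and satisfies $v_{\bar z}=u/(2s)$. Write the lift of $\psi_{s}$ as $\psi(z)dz^2$ and its derivative in $s$ as $\dot\psi(z)dz^2$, and put
$$\beta_s=2s\left(\frac{\dot\psi}{2\sqrt\psi}\,dz+d\big(v\sqrt\psi\,\big)\right).$$
By the chain rule, for any path $c$ avoiding the zeros, $\frac1{2s}\int_c\beta_s$ is the derivative of $\int_{F_{s'}(c)}\omega_{s'}$ at $s'=s$. It follows that $\beta_s$ descends to an odd form on $\hat X_s$ with the stated periods, and these are real by the first paragraph.

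On the double cover, including at the branch points, the first term of $\beta_s$ is holomorphic and the second is the differential of a $W^{1,2}_{\mathrm{loc}}$ function. So $\beta_s$ is closed and square integrable. Its $(0,1)$ part is $u\sqrt\psi\,d\bar z$, as required.
\end{proof}

Fix $s_0>0$. By Lemma \ref{lem:area} and Theorem \ref{thm:background}(1), if $\nu$ is close enough to $\lambda$ then
\begin{equation}
\label{eqn:fiveA}
\int_H|\psi_s|\leq5sA\quad\text{for all }s\in[s_0,1].
\end{equation}
We can now compare the two ends of the path. Recall that $\phi_1=\phi_X(\lambda)$.

\begin{thm}
\label{thm:ends}
There is a constant $R_1$, depending only on $g$, such that if $\sys(\phi_1)>R_1$, then $\sys(\phi_0)\geq\frac12\sys(\phi_1)$, and for every curve $\gamma$,
$$L(\gamma,\phi_0)\leq3L(\gamma,\phi_1),\qquad
|W(\gamma,\phi_0)-W(\gamma,\phi_1)|\leq C\,\frac{L(\gamma,\phi_1)}{\sys(\phi_1)}.$$
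\end{thm}

\begin{proof}
Take $s_0$ and $\nu$ as in \eqref{eqn:fiveA}. For $s\in[s_0,1]$, represent $\gamma$ by a geodesic chain of saddle connections of $\psi_s$, with periods $z_j$. Combine Lemma \ref{lem:count}, Lemma \ref{lem:variation}, and Theorem \ref{thm:period} with $K^2=5sA$. They give a constant $C_1=C_1(g)$ such that
$$\sum_j\left|\frac{dz_j}{ds}\right|=\sum_j\left|\re\frac{dz_j}{ds}\right|\leq k(s):=\frac{C_1}{\sqrt s}\,\frac{L(\gamma,\psi_s)}{\sys(\psi_s)}.$$
The chain persists for $s'$ near $s$, although it may cease to be geodesic. By \eqref{eqn:chain}, both $f(s)=L(\gamma,\psi_s)$ and $f(s)=W(\gamma,\psi_s)$ satisfy
$$f(s')\leq f(s)+\big(k(s)+o(1)\big)|s'-s|\quad\text{as }s'\to s.$$
This bounds the Dini derivatives from both sides at every $s$. Since $f$ and $k$ are continuous, $f$ is Lipschitz and $|f'|\leq k$ almost everywhere. The same argument, applied at each $s$ to a shortest curve of $\psi_s$, shows that $\sys(\psi_s)$ is Lipschitz with derivative at most $C_1/\sqrt s$ in absolute value.

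Let $R_1=4C_1$. For $\nu$ close to $\lambda$ we have $\sys(\psi_1)>R_1$. Since $\int_0^1s^{-1/2}ds=2$, integration gives in turn
$$\sys(\psi_s)\geq\sys(\psi_1)-2C_1\geq\tfrac12\sys(\psi_1),\qquad
\log\frac{L(\gamma,\psi_s)}{L(\gamma,\psi_1)}\leq\frac{4C_1}{\sys(\psi_1)}\leq1,$$
and
$$|W(\gamma,\psi_{s_0})-W(\gamma,\psi_1)|\leq12\,C_1\frac{L(\gamma,\psi_1)}{\sys(\psi_1)}.$$
Let $\nu\to\lambda$, and then let $s_0\to0$ using Lemma \ref{lem:limit}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:mainproof}

It remains to combine these comparisons and to treat differentials with small systole.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides of the inequality are continuous in $\lambda\neq0$, so we may assume that $\lambda$ is a weighted simple curve. Let $Y=\pr_\lambda X$. In the notation above, $\phi=\phi_1$ and $i(\gamma,i_X(\lambda))=W(\gamma,\phi)$. Let $R_2=\max(2R_0,R_1)$.

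If $\sys(\phi)>R_2$, then Theorem \ref{thm:ends} gives $\sys(\phi_0)\geq R_0$. By Lemma \ref{lem:deflation} and Theorem \ref{thm:ends},
$$|\ell(\gamma,Y)-W(\gamma,\phi)|\leq C\,\frac{L(\gamma,\phi_0)}{\sys(\phi_0)}+C\,\frac{L(\gamma,\phi)}{\sys(\phi)}\leq7C\,\frac{L(\gamma,\phi)}{\sys(\phi)}.$$

If $\sys(\phi)\leq R_2$, we bound the two terms separately. First,
$$W(\gamma,\phi)\leq L(\gamma,\phi)\leq R_2\,L(\gamma,\phi)/\sys(\phi).$$
Next, let $R=\sys(\phi)/2$ and let $B=B(p,R)$ be a ball of the metric $|\phi|$. Its flat area is at most $CR^2$. By Lemma \ref{lem:area}, its Thurston area is at most $(CR+\sqrt A)^2$, which is bounded in terms of $g$. Cauchy--Schwarz then gives $\int_Bm_1\,dA_1\leq CR$. By the coarea formula, some circle $\partial B(p,r)$ with $R/2<r<R$ has Thurston length at most $C$.

This Jordan curve lies in a Thurston ball of radius $C$. That ball is convex, hence simply connected, so it contains $B(p,r)$. Thus points at flat distance at most $R/2$ are at Thurston distance at most $2C$. Subdivide the flat geodesic of $\gamma$ into at most $5L(\gamma,\phi)/\sys(\phi)$ arcs of length at most $R/2$. Replace each arc by a Thurston geodesic and apply $\kappa$. This gives $\ell(\gamma,Y)\leq10\,C\,L(\gamma,\phi)/\sys(\phi)$.
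\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thick}]
The case $\lambda=0$ is trivial. Unit area differentials on $\epsilon$-thick surfaces form a compact set modulo the mapping class group. On this set, $\sys(\phi)$ is bounded below, and the ratio of the flat metric to the hyperbolic metric is bounded above. Hence $L(\gamma,\phi)/\sys(\phi)\leq C(g,\epsilon)\ell(\gamma,X)$, and this inequality is invariant under scaling $\phi$.
\end{proof}

\section{The constant term}
\label{sec:constant}

When the zeros stay apart, both of our comparisons become asymptotically exact. In this section we fix $X$ and $\lambda$ such that $\phi=\phi_X(\lambda)$ has simple zeros. We also fix a geodesic chain of saddle connections $\sigma_1,\dots,\sigma_k$ representing $\gamma$, with a sign of $\sqrt\phi$ on each. Constants may now depend on these data.

Choose a compact neighborhood $\U$ of $\phi$ in a period coordinate chart on which the $\sigma_j$ persist, and write $z_j(q)$ for their periods. Choose $\epsilon>0$ so that the following hold in the universal cover of every $q\in\U$. Distinct zeros are more than $4\epsilon$ apart, and each lift of $\sigma_j$ is more than $\epsilon$ from all zeros other than its endpoints. In particular, $\sys(q)>4\epsilon$.

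\begin{lem}
\label{lem:simple}
There is a neighborhood $\mathscr V$ of $\lambda$ with the following property for all large $t$. If $\lambda'\in\mathscr V$ is a weighted simple curve and $\phi_0$ is the deflation of $X=\gr_{t\lambda'}(\pr_{t\lambda'}X)$, then $\phi_0\in t^2\U$ and
$$|z_j(\phi_0)-t\,z_j(\phi_X(\lambda'))|\leq Ct^{-1/3}.$$
\end{lem}

\begin{proof}
Choose $\mathscr V$ so that $\phi_X(\mathscr V)$ has compact closure in the interior of $\U$. Use the notation of \S\ref{sec:variation} for the lamination $t\lambda'$, with $\nu$ close to $t\lambda'$ and satisfying \eqref{eqn:fiveA}. Suppose that $\psi_s\in t^2\U$.

Let $c$ belong to a fixed basis of the odd homology. Let $\tau$ be the holomorphic form on $\hat X_s$ such that $\int_c\vartheta=\int\vartheta\wedge\re\tau$ for all closed forms $\vartheta$. Since $\im\beta_s$ is exact,
$$\int_c\beta_s=\re\int\beta_s\wedge\tau=\re\int\beta_s^{0,1}\wedge\tau.$$
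Let $r$ be the $|\psi_s|$-distance to the nearest zero. Near a branch point, $\omega_s/t=d(\xi^3)$ for a local coordinate $\xi$ with $|\xi|^3=r/t$. By compactness of $\U$,
$$|\tau/\omega_s|\leq Ct^{-1}(r/t)^{-2/3}=Ct^{-1/3}r^{-2/3}.$$
For every $R$, the set $\{r<R\}$ has area at most $CR^2$. Splitting $H$ at $r=\sqrt s$ and using \eqref{eqn:fiveA}, we get $\int_Hr^{-2/3}|\psi_s|\leq Cs^{2/3}$. Lemma \ref{lem:variation} now gives
$$\left|\frac d{ds}\int_c\omega_s\right|\leq Ct^{-1/3}s^{-1/3}.$$
So as $s$ decreases from $1$, the periods move by at most $Ct^{-1/3}$ for as long as $\psi_s\in t^2\U$. For large $t$ the path therefore cannot leave $t^2\U$. Let $\nu\to t\lambda'$, and then let $s_0\to0$.
\end{proof}

We now write the holonomy of $\gamma$ as a product of matrices. The computation is an approximate version of the usual one in shear coordinates \cite{Fock}. Similar products along saddle connections occur for cubic differentials in \cite{LTW}.

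\begin{proof}[Proof of Theorem \ref{thm:trace}]
Take $t$, $\lambda'$ and $\phi_0$ as in Lemma \ref{lem:simple}. Let $Y=\pr_{t\lambda'}X$ and $w_j=\re z_j(\phi_0)$. Lift the chain $\sigma_1,\dots,\sigma_k$ from $X_0$ to $X$ as in \S\ref{sec:deflation}.

A point of $\tilde G$ with a horizontal direction is sent by $\kappa$ to a unit tangent vector of $\H^2$. We regard this vector as an element of $\mathrm{PSL}_2(\R)$, with the identity corresponding to the upward vector at $i$. A horizontal displacement $u$ within $\tilde G$ multiplies it on the right by $D(u)=\diag(e^{u/2},e^{-u/2})$. A vertical displacement leaves it unchanged.

\sboldpoint{Crossing the spine.} At a crossing with rib length $h$, the vectors on the two sides are mirror images in an edge of $\Sigma$. By \eqref{eqn:cosh}, the edge makes an angle of at most $\sinh h$ with $\partial/\partial x$. Both vectors are thus within $O(h)$ of a tangent vector to the edge. So the crossing multiplies our vector on the right by a matrix $I+O(h)$.

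Let $x_i$ be the entry points of the crossings in the interior of $\sigma_j$. There are none if $\sigma_j$ is horizontal. Otherwise, the horizontal interval of radius $\epsilon t$ about a crossing misses the endpoints of $\sigma_j$, by uniqueness of geodesics. It misses the other zeros by the choice of $\epsilon$. It therefore lies in one edge, and \eqref{eqn:cosh} gives
$$\int_{x_i-\epsilon t}^{x_i+\epsilon t}\tanh h\,dx=2\sinh(\epsilon t)\tanh h(x_i).$$
As $\sigma_j$ consists of boundedly many short segments, Lemma \ref{lem:ribs} shows that $\sum h(x_i)=O(e^{-\epsilon t})$.

The horizontal displacements between crossings all have the same sign, and their sum is $w_j$. Expanding the product, we see that the matrix $T_j$ of transport along $\sigma_j$ satisfies, in operator norm,
\begin{equation}
\label{eqn:transport}
\|T_j-D(w_j)\|\leq e^{|w_j|/2}\Big(\prod_i\big(1+Ch(x_i)\big)-1\Big)=O\big(e^{|w_j|/2-\epsilon t}\big).
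\end{equation}

\sboldpoint{Turning at a zero.} Each vertex of $\Sigma$ is trivalent, and its edges have flat length at least $4\epsilon t$. By \eqref{eqn:cosh}, the ribs at their midpoints have length $O(e^{-\epsilon t})$. So the three boundary lines nearest to the vertex have pairwise distances $2d_n=O(e^{-\epsilon t})$, for $n=1,2,3$.

Let the three ribs at the vertex have length $h$ and meet at angles $2\theta_n$. Then $\sum\theta_n=\pi$, and hyperbolic trigonometry gives $\cosh h\,\sin\theta_n=\cosh d_n$. Hence the $\theta_n$ are the angles of a Euclidean triangle with sides $\cosh d_n$. Up to errors $O(e^{-\epsilon t})$ we obtain $\theta_n=\pi/3$ and $\cosh h=2/\sqrt3$. These are the values at the center of an ideal triangle.

For the ideal triangle $(0,1,\infty)$, the six unit vectors tangent to the sides at the feet of the perpendiculars from the center are $V^mJ^n$, where
$$V=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
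The passage from the end of $\sigma_j$ to the start of $\sigma_{j+1}$ is therefore given by $M_j+O(e^{-\epsilon t})$, where $M_j$ has the form $J^{-n}V^mJ^{n'}$. All entries of such a matrix lie in $\{0,\pm1\}$.

\sboldpoint{The trace.} Combining the two computations,
\begin{equation}
\label{eqn:product}
2\cosh\big(\tfrac12\ell(\gamma,Y)\big)=\Big|\tr\prod_{j=1}^kT_j\big(M_j+O(e^{-\epsilon t})\big)\Big|.
\end{equation}
Let $u_j=\re z_j(\phi)$, so that $\sum|u_j|=i(\gamma,\mu)$. For fixed $t$ and $\lambda'$ close enough to $\lambda$, Lemma \ref{lem:simple} gives $w_j=tu_j+O(t^{-1/3})$. By \eqref{eqn:transport},
$$e^{-t|u_j|/2}\,T_j=P_j+O(t^{-1/3}),$$
where $P_j$ is $\diag(1,0)$, $\diag(0,1)$ or $I$ according as $u_j$ is positive, negative or zero. Substitute this in \eqref{eqn:product} and let $\lambda'\to\lambda$. We find that
$$n(t):=2\cosh\big(\tfrac12\ell(\gamma,\pr_{t\lambda}X)\big)\,e^{-t\,i(\gamma,\mu)/2}$$
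is within $O(t^{-1/3})$ of an integer of the form $|\tr\prod P_jM_j|$.

Since $n(t)$ is continuous, this integer is independent of $t$ for large $t$. Call it $N(\gamma)$. Theorem \ref{thm:main} bounds $n(t)$ away from zero, so $N(\gamma)\geq1$. If no $\sigma_j$ is vertical, then each $P_j$ is a coordinate projection, and the trace is a product of entries of the $M_j$. In that case $N(\gamma)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanish}]
Now let $\lambda\neq0$ be arbitrary, and let $\mu=i_X(\lambda)$. If $\mu$ is maximal, then $\phi_X(\lambda)$ has simple zeros and no vertical saddle connection. Every curve has $i(\gamma,\mu)>0$ and $N(\gamma)=1$. Taking logarithms in Theorem \ref{thm:trace} shows that the error is $O(t^{-1/3})$.

If $\mu$ is not maximal, there is a multiple zero or a vertical saddle connection. Either one gives a point of the dual tree $T_\mu$ from which at least four directions issue. The action of $\pi_1(S)$ on $T_\mu$ is minimal and irreducible, so every segment lies in the axis of some element \cite{Pau}. We can thus choose $\gamma_1,\gamma_2\in\pi_1(S)$ whose axes meet only at this point. Translation length in $T_\mu$ is intersection number with $\mu$, so
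$$i(\gamma_1\gamma_2,\mu)=i(\gamma_1\gamma_2^{-1},\mu)=i(\gamma_1,\mu)+i(\gamma_2,\mu),$$
and both summands are positive.

Suppose that the error tends to zero for these four curves. Lift the holonomies of $\gamma_1,\gamma_2$ on $\pr_{t\lambda}X$ to $\mathrm{SL}_2(\R)$, and divide the identity
$$\tr\gamma_1\,\tr\gamma_2=\tr\gamma_1\gamma_2+\tr\gamma_1\gamma_2^{-1}$$
by $e^{t\,i(\gamma_1\gamma_2,\mu)/2}$. Each of the three terms then tends to $1$ in absolute value. Along a subsequence we obtain $\pm1=\pm1\pm1$, which is impossible.
\end{proof}

\end{document}
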